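# PREHOMOGENEOUS VECTOR SPACES OF TYPE $\mathrm G_2$ AND QUADRATIC EXTENSIONS

Claude

*Autonomous unpublished manuscript*

**Introduction**

We work over a field $k$ of characteristic zero, with algebraic closure $\overline k$. Let us begin with the terminology.

**Definition (0.1)** *A representation $V$ of a connected reductive $k$-group $G$ is prehomogeneous if it has a dense orbit and there is a non-constant $D\in k[V]$ on which $G$ acts by a character. The points of $V^{\rm ss}=\{x\mid D(x)\ne0\}$ are called semi-stable.*

The stabilizer of $x$ is written $G_x$, and its identity component $G_x^0$. Igusa [4] expressed $G_k\backslash V_k^{\rm ss}$ through Galois cohomology, and Wright and Yukie [11] related such orbit spaces to field extensions. The purpose of this paper is to prove Yukie's theorem [12] on the two spaces of type $\mathrm G_2$ by linear algebra.

Let $e_1,\dots,e_7$ be the standard basis of $W=k^7$. Abbreviating exterior products by multiple indices, put

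$$\overline w=e_{234}+e_{567}+e_{125}+e_{136}+e_{147},\qquad \Delta\Big(\sum \xi_ie_i\Big)=\xi_1^2-4(\xi_2\xi_5+\xi_3\xi_6+\xi_4\xi_7).$$

Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle x,x\rangle=\Delta(x)$, and let $G_1\subset \mathrm{GL}(7)$ be the stabilizer of the line through $\overline w$. The two spaces, each with its invariant $D$ and a base point $w$, are

(1) $G=G_1$, $V=W$, $D=\Delta$, $w=e_1$;

(2) $G=G_1\times\mathrm{GL}(2)$, $V=W\otimes k^2$, $D(x_1,x_2)=\langle x_1,x_2\rangle^2-\Delta(x_1)\Delta(x_2)$, $w=(e_2,e_5)$.

In case (2) the kernel of the action is $\widetilde T=\{(tI_7,t^{-1}I_2)\}$.

**Definition (0.2)** *Let $\mathfrak{Ex}_2$ consist of the extensions of $k$ in $\overline k$ of degree at most two. For $x\in V_k^{\rm ss}$, write $x=gw$ with $g\in G_{\overline k}$, and let $\alpha_V(x)$ be the fixed field of $\{\eta\in\mathrm{Gal}(\overline k/k)\mid g^{-1}g^\eta\in G_w^0\}$.*

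This is the map $\alpha_V:G_k\backslash V_k^{\rm ss}\to\mathfrak{Ex}_2$ of [12]. Our argument also shows that it is well defined. For a quadratic algebra $K=k[\alpha]$ with $\alpha^2\in k^\times$, we write $\mathrm N$ for the norm and $\mathrm U_\alpha(\Lambda)$ for the unitary $k$-group of a Hermitian matrix $\Lambda$. The special unitary group of $\mathrm{diag}(1,1,-1)$ is denoted by $\mathrm{SU}_\alpha(2,1)$.

In §1 we turn $\overline w$ into a product on $W$ and check one identity. In §2 we use it to construct a basis, which settles case (1). In §3 the same basis settles case (2). In §4 we compute $\alpha_V$ and obtain the following, which is Theorem (0.3) of [12].

**Theorem (0.3)** (1) *In case (1), $\alpha_V$ is a bijection. When $\alpha_V(x)$ is a quadratic field $k(\alpha)$, $\alpha^2\in k$, one has $G_x^0\cong\mathrm{SU}_\alpha(2,1)$.*

(2) *In case (2), exactly one orbit lies over $k$. The orbits over a quadratic field $k(\alpha)$, $\alpha^2\in k$, are parametrized by*

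$$(\mathbb Z/2\mathbb Z)\backslash k^\times/\mathrm N(k(\alpha)^\times),$$

*with $\mathbb Z/2\mathbb Z$ acting by inversion. For $x$ in the orbit with parameter $s$, one has $G_x^0/\widetilde T\cong \mathrm U_\alpha(\mathrm{diag}(-s,1))$.*

The proof in [12] starts from the Lie algebras of the stabilizers, found by Sato and Kimura [8]. It determines the component groups by representation theory, and then computes kernels in Galois cohomology with explicit $7\times7$ matrices. Part (1) can also be reached through octonions. Pal [6] finds the orbits for any octonion algebra in characteristic different from two, and the stabilizers go back to Jacobson [5, Theorem 3]. The classical way to obtain conjugacy in that setting is the extension theorem for composition subalgebras [10, Corollary 1.7.3], which rests on Cayley–Dickson doubling and Witt's theorem.

We use none of these results. Lemma (2.3) gives the orbits and the stabilizers in both cases, for split and non-split $K$ together. Cohomology and Witt's theorem are replaced by the fact that two four dimensional subspaces of $k^7$ meet non-trivially.

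The objects we use are known. The product is, up to signs, the trace-free part of Zorn's product of vector matrices, and treating it on its own follows Brown and Gray [1] and Rost [7]. The Hermitian form in §2 is Jacobson's. For the accompanying trilinear form, and bases made of two vectors and their product, see [9, §2.1] and [3, §2]. Lemma (3.1) is the rational version of a fact from compact $\mathrm G_2$ geometry: an oriented plane is a complex line for the complex structure given by its cross product (see for example [2]).

## §1 The group $G_1$ and the vector product

In this section we replace $G_1$ by the group preserving a quadratic form and an alternating form.

For $a\in k$ and $u,v\in k^3$, let $(a,u,v)$ denote the vector of $W$ whose coordinates are $a,\ u/2,\ v/2$. For $x=(a,u,v)$ and $y=(a',u',v')$ we have

$$\Delta(x)=a^2-u\cdot v,\qquad \langle x,y\rangle=aa'-p,\quad\text{where } p=\tfrac12(u\cdot v'+u'\cdot v).$$

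Extend $\langle\ ,\ \rangle$ to $\wedge^3W$ by determinants. Define an alternating form $\varphi$ and an anticommutative product $*$ by

$$\varphi(x,y,z)=\tfrac12\langle\overline w,x\wedge y\wedge z\rangle=\langle x*y,z\rangle. \tag{1.1}$$

Pairing with $e_1,e_{1+i},e_{4+i}$ gives the linear forms $a,-v_i,-u_i$ for $i=1,2,3$. Hence

$$-2\varphi=u_1\wedge u_2\wedge u_3+v_1\wedge v_2\wedge v_3+\sum_i a\wedge u_i\wedge v_i,$$

and $x*y=(A,B,C)$, where

$$A=\tfrac12(u'\cdot v-u\cdot v'),\quad B=au'-a'u+v\times v',\quad C=a'v-av'+u\times u'. \tag{1.2}$$

**Lemma (1.3)** $x*(x*y)=\Delta(x)y-\langle x,y\rangle x$.

*Proof.* By (1.2) and the formula for a double cross product in $k^3$, the components of the left side are

$$\begin{aligned}
\tfrac12(B\cdot v-u\cdot C)&=(a^2-u\cdot v)a'-(aa'-p)a,\\
aB-Au+v\times C&=(a^2-u\cdot v)u'-(aa'-p)u,\\
Av-aC+u\times B&=(a^2-u\cdot v)v'-(aa'-p)v.\qquad\square
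\end{aligned}$$

Since $\varphi$ is alternating, $x*y$ is orthogonal to $x$ and $y$, and

$$\Delta(x*y)=-\langle x*(x*y),y\rangle=\langle x,y\rangle^2-\Delta(x)\Delta(y). \tag{1.4}$$

Let $H\subset\mathrm{GL}(7)$ be the group preserving $\Delta$ and $\varphi$. It also preserves $*$ and $\overline w$. The next statement is standard (compare [8]), but it follows quickly from Lemma (1.3).

**Lemma (1.5)** $G_1=\mathrm{GL}(1)\times H$, *the first factor being the scalars.*

*Proof.* Both factors lie in $G_1$, and a scalar $t\in H$ satisfies $t^2=t^3=1$, so $t=1$. As the characteristic is zero, it remains to factor each $g\in G_{1\overline k}$. By (1.1), the adjoint $g'$ of $g$ multiplies $\varphi$ by a constant.

The radical of $\varphi(x,\cdot,\cdot)$ is the kernel of $y\mapsto x*y$. By Lemma (1.3), this kernel is a line if $\Delta(x)\neq0$. If $\Delta(x)=0$, the square of the map has rank at most one, so the kernel has dimension at least three. Thus $g'$ preserves the quadric $\Delta=0$, and so multiplies $\Delta$ by a constant as well.

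It follows that $g'x*g'y=t\,g'(x*y)$ for a constant $t\ne0$. So $\gamma=t^{-1}g'$ preserves $*$. The product determines $\Delta$ by Lemma (1.3), and then $\varphi$ by (1.1). Hence $\gamma\in H$, and taking adjoints gives $g=t\gamma^{-1}$. $\square$

For a scalar $t$ and $\gamma\in H$, put $\psi(t\gamma)=t$ in case (1), and $\psi(t\gamma,g_2)=t^2\det g_2$ in case (2). Then $\psi$ is a character of $G$ defined over $k$, and

$$D(gx)=\psi(g)^2D(x). \tag{1.6}$$

So for semi-stable $x$, the group $G_x\cap\mathrm{Ker}\,\psi$ has index at most two in $G_x$. If it is connected, it equals $G_x^0$.

## §2 The orbit space in case (1)

In this section and the next, we fix $d\in k^\times$ and put $K=k[X]/(X^2-d)$, with $\alpha$ the class of $X$. Thus $K$ is a quadratic field or $k\times k$.

Let $z\in W_k$ satisfy $\Delta(z)=d$, and let $M=z^\perp\subset W_k$. By Lemma (1.3), the rule $\alpha x=z*x$ makes $M$ a $K$-module. For $x,y,y'\in M$, put

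$$\begin{aligned}
h(x,y)&=\langle x,y\rangle+\alpha^{-1}\langle\alpha x,y\rangle,\\
\Omega(x,y,y')&=\varphi(x,y,y')+\alpha^{-1}\varphi(\alpha x,y,y').
\end{aligned} \tag{2.1}$$

Both are $K$-linear in $x$, since $\alpha^2=d$. The form $\langle\alpha x,y\rangle=\varphi(z,x,y)$ is alternating, so $h$ is Hermitian and $h(x,x)=\Delta(x)$.

Clearly $\Omega(x,y,y)=0$. Also $\Omega(x,x,y)=0$, because $(\alpha x)*x=x*(x*z)=\Delta(x)z$ is orthogonal to $M$. So $\Omega$ is alternating, and therefore $K$-trilinear.

**Lemma (2.2)** *Let $z'\in W_k$ also satisfy $\Delta(z')=d$, and form $(M',h',\Omega')$ from it. Restriction identifies the elements of $H_k$ sending $z$ to $z'$ with the $K$-linear isomorphisms $(M,h,\Omega)\to(M',h',\Omega')$. This remains true after extending scalars to any commutative $k$-algebra.*

*Proof.* Such an element of $H$ respects everything used to define the triples. Conversely, $h$ and $\Omega$ determine $\langle x,y\rangle$, $\varphi(z,x,y)$ and $\varphi(x,y,y')$ for $x,y,y'\in M$. So an isomorphism of triples, extended to $kz\oplus M$ by $z\mapsto z'$, preserves $\Delta$ and $\varphi$. $\square$

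**Lemma (2.3)** *Every $m_1\in M$ with $\Delta(m_1)=s\neq0$ belongs to a $K$-basis $m_1,m_2,m_3$ of $M$ such that*

$$\big(h(m_i,m_j)\big)=\mathrm{diag}(s,-s,1),\qquad \Omega(m_1,m_2,m_3)=-s.$$

*Proof.* The vectors $z,m_1,\alpha m_1$ are pairwise orthogonal, and $\Delta$ takes the values $d,s,-ds$ on them. So their orthogonal complement $L$ is non-degenerate of dimension four. It meets the four dimensional space $\{(a,u,0)\}$ in a vector $n\neq0$, and $\Delta(n)=a^2$.

If $a\ne0$, put $m_3=n/a$. If $a=0$, take $y\in L$ with $\langle y,n\rangle\ne0$ and put $m_3=y+\lambda n$, where $\Delta(y)+2\lambda\langle y,n\rangle=1$. In either case $m_3\in L$ and $\Delta(m_3)=1$. In particular $h(m_1,m_3)=0$.

Put $m_2=m_3*m_1$. It lies in $M$, because $\langle m_2,z\rangle=-\langle\alpha m_1,m_3\rangle=0$, and $\Delta(m_2)=-s$ by (1.4). By (1.1) and (2.1),

$$h(x,m_2)=\Omega(x,m_3,m_1)\qquad(x\in M).$$

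Taking $x=m_1,m_3$ gives $h(m_1,m_2)=h(m_3,m_2)=0$. Taking $x=m_2$ gives $\Omega(m_1,m_2,m_3)=-s$. The Gram matrix is invertible, so the $m_i$ are independent over $K$. They span $M$ because $\dim_kM=6$. $\square$

We say that $(z,m)\in W_k^2$ is a *pair of type* $(d,s)$ if $\Delta(z)=d$, $\Delta(m)=s$ and $\langle z,m\rangle=0$.

**Corollary (2.4)** (1) *For every $s\in k^\times$, pairs of type $(d,s)$ exist and form one $H_k$-orbit.*

(2) *The vectors $z\in W_k$ with $\Delta(z)=d$ form one $H_k$-orbit, and $H_z\cong\mathrm{SU}(M,h)\cong\mathrm{SU}_\alpha(2,1)$ over $k$.*

*Proof.* One pair of type $(d,s)$ is $(e_2-\frac d4e_5,\ e_3-\frac s4e_6)$. Given two such pairs, apply Lemma (2.3) to each, with $m_1=m$. The $K$-linear map matching the two bases preserves $h$ and $\Omega$, so Lemma (2.2) gives (1).

For any $z$ as in (2), the space $M$ is non-degenerate, so it contains some $m_1$ with $\Delta(m_1)\neq0$. Lemma (2.3) then provides a pair $(z,m_3)$ of type $(d,1)$, and transitivity follows from (1).

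Since $\Omega$ takes a unit value on a basis, a $K$-linear map preserves $\Omega$ exactly when its determinant is $1$. So $H_z\cong\mathrm{SU}(M,h)$ by Lemma (2.2). By Lemma (2.3) with $s=1$, the form $h$ has matrix $\mathrm{diag}(1,-1,1)$. $\square$

**Proposition (2.5)** *In case (1), $\Delta$ induces a bijection $G_k\backslash V_k^{\rm ss}\to k^\times/(k^\times)^2$. If $x\in V_k$ and $\Delta(x)\in d(k^\times)^2$, then*

$$G_x^0=G_x\cap\mathrm{Ker}\,\psi\cong\mathrm{SU}_\alpha(2,1).$$

*Proof.* Scalars multiply $\Delta$ by arbitrary non-zero squares, so the bijection follows from Lemma (1.5) and Corollary (2.4). Choose a multiple $z$ of $x$ with $\Delta(z)=d$. Then $G_x\cap\mathrm{Ker}\,\psi=H_z\cong\mathrm{SU}_\alpha(2,1)$. This group is connected, since it becomes $\mathrm{SL}(3)$ over $\overline k$. $\square$

## §3 The orbit space in case (2)

A point $x=(x_1,x_2)\in V_k$ is semi-stable exactly when it is a basis of a non-degenerate plane $P_x\subset W_k$. The group $\mathrm{GL}(2)_k$ permutes the bases of a plane simply transitively, and scalars preserve every plane. So $G_k\backslash V_k^{\rm ss}$ is the set of $H_k$-orbits of non-degenerate planes. The square class of $D(x)$ depends only on the orbit, and we call it the *discriminant* of $P_x$.

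**Lemma (3.1)** *The planes of discriminant $d$ are the $K$-lines $Km=km+k(z*m)$, where $(z,m)$ is a pair of type $(d,s)$ for some $s\in k^\times$. If $P_x=Km$, then $x_1*x_2\in k^\times z$.*

*Proof.* For such a pair, $m*(z*m)=-sz$. This gives the last assertion and, by (1.4), shows that $Km$ has discriminant $d$.

Conversely, let $m,m'$ be an orthogonal basis of a plane of discriminant $d$. By (1.4), we may scale $m'$ so that $z=m*m'$ has $\Delta(z)=d$. Then $z$ is orthogonal to $m$, and $z*m=-\Delta(m)m'$ by Lemma (1.3). So the plane is $Km$. $\square$

**Proposition (3.2)** *The non-zero values of $\Delta$ on a plane of discriminant $d$ form a coset of $\mathrm N(K^\times)$. This gives a bijection from the $H_k$-orbits of such planes onto $k^\times/\mathrm N(K^\times)$.*

*Proof.* On $Km$ we have $\Delta(\lambda m)=h(\lambda m,\lambda m)=\mathrm N(\lambda)\Delta(m)$. So the non-zero values form a coset, and each is attained at a generator of the $K$-module $Km$. By Lemma (3.1), the planes with coset $s\mathrm N(K^\times)$ are therefore exactly those arising from pairs of type $(d,s)$. By Corollary (2.4), they exist and form one orbit. $\square$

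**Proposition (3.3)** *If $P_x$ has discriminant $d$ and coset $s\mathrm N(K^\times)$, then*

$$G_x^0=G_x\cap\mathrm{Ker}\,\psi\cong\widetilde T\times\mathrm U_\alpha(\mathrm{diag}(-s,1)).$$

*Proof.* Write $P_x=Km$ with $(z,m)$ of type $(d,s)$. By Lemma (1.5), $G=\widetilde T\times H\times\mathrm{GL}(2)$, and $\widetilde T\subset G_x\cap\mathrm{Ker}\,\psi$. What follows applies to points in any commutative $k$-algebra.

An element $(\gamma,g_2)\in H\times\mathrm{GL}(2)$ fixes $x$ exactly when $\gamma$ preserves $P_x$ and $g_2$ is the change of basis taking $(\gamma x_1,\gamma x_2)$ back to $x$. In that case, taking the product of the two components gives $(\det g_2)\gamma z=z$ by Lemma (3.1). So $\psi(\gamma,g_2)=1$ if and only if $\gamma z=z$.

Hence $G_x\cap\mathrm{Ker}\,\psi$ is isomorphic to the product of $\widetilde T$ and the stabilizer of $Km$ in $H_z\cong\mathrm{SU}(M,h)$. This stabilizer also preserves the orthogonal complement of $Km$. In the basis of Lemma (2.3) with $m_1=m$, it therefore consists of the matrices

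$$\begin{pmatrix}(\det A)^{-1}&\\&A\end{pmatrix},\qquad A\in\mathrm U_\alpha(\mathrm{diag}(-s,1)).$$

It is connected, since it becomes $\mathrm{GL}(2)$ over $\overline k$. $\square$

## §4 The map $\alpha_V$ and its fibers

We now treat the two cases together.

**Lemma (4.1)** *The map $\alpha_V$ is well defined, and $\alpha_V(x)=k(\sqrt{D(x)})$.*

*Proof.* Propositions (2.5) and (3.2), applied over $\overline k$, show that $V_{\overline k}^{\rm ss}$ is one orbit. So we may write $x=gw$. As $x$ and $w$ are rational, $g^{-1}g^\eta\in G_w$ for every $\eta$. By Propositions (2.5) and (3.3), this element lies in $G_w^0$ exactly when $\psi(g)^\eta=\psi(g)$. The field in Definition (0.2) is thus $k(\psi(g))$. Finally $D(x)=\psi(g)^2D(w)$ by (1.6), and $D(w)$ is $1$ in case (1) and $4$ in case (2). $\square$

*Proof of Theorem (0.3).* The map $d\mapsto k(\sqrt d)$ identifies $k^\times/(k^\times)^2$ with $\mathfrak{Ex}_2$. By Lemma (4.1), part (1) is then Proposition (2.5).

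In case (2), Lemma (4.1) and Proposition (3.2) identify the fiber over $k(\sqrt d)$ with $k^\times/\mathrm N(K^\times)$. If $d$ is a square, then $K=k\times k$, the norm is surjective, and the fiber is one orbit. Otherwise $K=k(\alpha)$. Since $s^2=\mathrm N(s)$, inversion is the identity on $k^\times/\mathrm N(K^\times)$, so the quotient by $\mathbb Z/2\mathbb Z$ is this same set. Proposition (3.3) gives the stabilizers. $\square$

Our parameter $s$ agrees with the one in [12]. The representative $w_\alpha(s)$ of [12, Definition (4.9)] has first component $e_4+\alpha^2s\,e_7$, on which $\Delta$ takes the value $-4\alpha^2s=\mathrm N(2\alpha)s$.
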